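\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Large solutions of competitive elliptic systems without\\ comparison principle in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the solutions of the system
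\[
\Delta u=u^{s}v^{\delta},\qquad \Delta v=u^{\mu}v^{m}
\]
whose two components blow up at the boundary of a smooth bounded domain of $\R^N$, in the range $\delta\mu>(s-1)(m-1)$ where comparison arguments fail. We prove that if $\delta>m-1$ and $\mu>s-1$, then every such domain carries infinitely many large solutions, and we give their behavior near the boundary. For $\max\{s,m\}\ge1$ these solutions are positive, and this settles the existence problem outside the limit cases $\delta=m-1$ and $\mu=s-1$. For $s,m<1$, in particular for the Hamiltonian system $s=m=0$, one component has a dead core. We also show that all radial large solutions have the same profile. The proof combines a Lyapunov function for the radial system with a boundary layer construction, which rests on a bounded right inverse of the linearized operator in a half-space.
\end{abstract}

\noindent{\footnotesize\textit{Mathematics Subject Classification: 35J47, 35J57, 35B44, 35B40.}\\
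\textit{Key words: Semilinear elliptic systems, boundary blow-up, competitive systems, boundary layers, dead cores.}}

\section{Introduction}

We consider the competitive system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\Delta u=u^{s}v^{\delta},\\
\Delta v=u^{\mu}v^{m},
\end{array}\right.
\end{equation}
with $\delta,\mu>0$ and $s,m\ge0$, in a bounded domain $\Omega\subset\R^N$. We look for \emph{large solutions}, that is, nonnegative solutions such that
\begin{equation}\label{large}
u(x)\to\infty\quad\text{and}\quad v(x)\to\infty\qquad\text{as }d(x):=\operatorname{dist}(x,\partial\Omega)\to0 .
\end{equation}
Solutions belong to $W^{2,p}_{loc}(\Omega)$ for every $p<\infty$, and they are smooth where they are positive. As usual for absorption terms, $w^0$ stands for the characteristic function of $\{w>0\}$. We set
\[
P=\delta+1-m,\qquad Q=\mu+1-s,\qquad D=\delta\mu-(s-1)(m-1).
\]
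When $P,Q,D$ are nonzero and have the same sign, the system has the solution $(Ad^{-\gamma},Bd^{-\xi})$ in a half-space, where
\begin{equation}\label{const}
\gamma=\frac{2P}{D},\qquad \xi=\frac{2Q}{D},\qquad A^{s-1}B^{\delta}=\gamma(\gamma+1),\qquad A^{\mu}B^{m-1}=\xi(\xi+1).
\end{equation}

Let us begin with the single equation $\Delta w=w^{k}$, $k>1$. Its nonnegative subsolutions satisfy the bound $w\le Cd^{-2/(k-1)}$ of Keller \cite{Ke} and Osserman \cite{Os}. By comparison, the solutions with constant boundary values increase to a large solution, which is unique in a smooth domain, see \cite{BM}.\medskip

For system (\ref{sys}), Garc\'{\i}a-Meli\'an and Rossi \cite{GR} treated the case $s,m>1$, $D\le0$. In particular they proved that a positive large solution exists when $P,Q<0$. Cooperative systems are studied in \cite{DDGM}. These works use ordered sub- and supersolutions.

When $D>0$ the natural sub- and supersolutions are in the wrong order. The model case is $s=m=0$, $\delta\mu>1$. Its radial large solutions were constructed by Garc\'{\i}a-Meli\'an, Letelier-Albornoz and Sabina de Lis \cite{GLS}. Their boundary behavior in any dimension was found by Bidaut-V\'eron, Garc\'{\i}a-Huidobro and Yarur \cite{BGY}; see also \cite{DLS} for the biharmonic equation. The authors of \cite{BGY} observe that all the known results for systems depend on comparison properties, and they raise the question of existence in the nonradial case. The nonradial results that we know for $D>0$ are upper estimates and descriptions of isolated singularities \cite{BGr}, and nonexistence theorems for entire solutions (see \cite{De} for recent work on related systems). To our knowledge, large solutions in a general domain have been obtained for $D>0$ only when the system reduces to one equation, as it does for $P=Q$ with $u=v$.\medskip

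Our main result gives \emph{existence in every smooth domain}, under the sole assumption
\begin{equation}\label{H}
P>0,\qquad Q>0,\qquad D>0 .
\end{equation}

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain of class $C^{2,\alpha}$, $0<\alpha<1$, and assume (\ref{H}). Then (\ref{sys})--(\ref{large}) has a sequence of solutions $(u_n,v_n)$ with $\inf_\Omega(u_n+v_n)\to\infty$. For some $\beta>0$, each of them satisfies
\begin{equation}\label{exp}
u=Ad^{-\gamma}\bigl(1+O(d^{\beta})\bigr),\qquad v=Bd^{-\xi}\bigl(1+O(d^{\beta})\bigr)\qquad\text{as }d\to0 .
\end{equation}
If $\max\{s,m\}\ge1$, both components are positive. If $s,m<1$, one component is positive and the other one vanishes outside a thin neighborhood of $\partial\Omega$.
\end{theorem}

Thus both uniqueness and universal interior bounds fail. If $\max\{s,m\}\ge1$, the condition $D>0$ follows from $P,Q>0$, and we obtain a necessary and sufficient condition.

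\begin{corollary}\label{iff}
Let $\Omega$ be as above, $\max\{s,m\}\ge1$ and $PQ\neq0$. Then (\ref{sys})--(\ref{large}) has a positive solution if and only if
\[
(\delta+1-m)(\mu+1-s)>0 .
\]
\end{corollary}

For the system of \cite{GLS}, \cite{BGY} the theorem reads as follows.

\begin{corollary}\label{ham}
Let $\Omega$ be as above, $\delta\mu>1$ and $\delta\ge\mu$. There are infinitely many pairs $u>0$, $v\ge0$ satisfying (\ref{exp}) and
\[
\Delta u=v^{\delta},\qquad \Delta v=u^{\mu}\,\mathbf 1_{\{v>0\}}\qquad\text{in }\Omega .
\]
\end{corollary}

These pairs solve $\Delta v=u^\mu$ only outside the dead core $\{v=0\}$. So the question of \cite{BGY} is answered here for the constrained form of that system. We do not prove the existence of solutions without dead core when $s,m<1$, and we do not treat the limit cases $PQ=0$.\medskip

\textbf{Section \ref{rad}} deals with the radial system. We construct the one-dimensional profile of our solutions. We also extend to all the exponents (\ref{H}) the leading term of the expansion proved in \cite{BGY} for $s=m=0$.

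\begin{theorem}\label{radial}
Assume (\ref{H}) and $N\ge1$. Let $(u,v)$ be a radial solution of (\ref{sys}) in $\{r_0<|x|<R\}$ with $u,v\to\infty$ as $r=|x|\to R$. Then $(R-r)^{\gamma}u\to A$ and $(R-r)^{\xi}v\to B$.
\end{theorem}

We use a quadratic system of the type introduced in \cite{BGi}. The first integral used in \cite{BGY} is not available for general $s,m$. We replace it by a relative entropy, as in the theory of replicator equations \cite{HS}.\medskip

\textbf{Section \ref{gen}} contains the proofs of Theorem \ref{main} and its corollaries. The difficulty is that the profile (\ref{exp}) may be very unstable. For instance, if $s=m=0$ and $\delta=\mu$, the linearized equation for $u-v$ is $\Delta\phi+(\gamma+1)(\gamma+2)d^{-2}\phi=0$, and the coefficient exceeds the Hardy constant $1/4$. Hence we do not try to invert the linearized operator. We prove only that it is \emph{onto}. The sole obstruction is the mode which moves the blow-up surface, and it can be cancelled at every tangential frequency because the Cauchy problem in the normal variable preserves positivity.

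The analysis by indicial roots and model operators goes back to Mazzeo \cite{Ma}. Right inverses were used to construct singular solutions in \cite{MP}, and an underdetermined linearization of a similar kind appears in \cite{Li}, for perturbations of the hyperbolic metric.

\section{Radial large solutions}\label{rad}

\subsection{Formulation as a dynamical system}

Assume (\ref{H}). Let $(u,v)$ be a positive radial solution with $u',v'>0$, and set
\[
X=\frac{u'}{u},\qquad Y=\frac{v'}{v},\qquad Z=\frac{u^sv^\delta}{u'},\qquad W=\frac{u^\mu v^m}{v'} .
\]
With $h=(N-1)/r$ (and $h=0$, $r\in\R$, if $N=1$) we find
\begin{equation}\label{LV}
\left\{\begin{array}{ll}
X'=X\,[Z-X-h],\qquad& Z'=Z\,[sX+\delta Y-Z+h],\\
Y'=Y\,[W-Y-h],& W'=W\,[\mu X+mY-W+h].
\end{array}\right.
\end{equation}
Since $D\ne0$, one recovers $u,v$ from
\begin{equation}\label{recover}
XZ=u^{s-1}v^{\delta},\qquad YW=u^{\mu}v^{m-1}.
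\end{equation}
Write (\ref{LV}) as $X_i'=X_i[(\mathsf A\bX)_i\pm h]$, where $\bX=(X,Y,Z,W)$. The vector $\bX^*=(\gamma,\xi,\gamma+1,\xi+1)$ satisfies $\mathsf A\bX^*=(1,1,1,1)$. We introduce the positive weights
\[
\mathbf c=(c_1,c_2,c_3,c_4)=\Bigl(\mu,\ \delta,\ \frac{\mu}{1+Q},\ \frac{\delta}{1+P}\Bigr).
\]

\begin{lemma}\label{form}
The quadratic form $\mathcal Q(\bX)=\sum_i c_iX_i(\mathsf A\bX)_i$ is negative definite on the hyperplane $\mathbf c\cdot\bX=0$.
\end{lemma}

\begin{proof}
Since $\mu+(s-\mu)c_3=2c_3$ and $\delta+(m-\delta)c_4=2c_4$, we have
\[
\mathcal Q=(\mu X+\delta Y)(c_3Z+c_4W)-c_3\bigl[QX^2+(X-Z)^2\bigr]-c_4\bigl[PY^2+(Y-W)^2\bigr].
\]
On the hyperplane the first term equals $-(\mu X+\delta Y)^2$.
\end{proof}

Let $S=\mathbf c\cdot\bX/\mathbf c\cdot\bX^*$, $\bx=\bX/S$ and $d\tau=S\,dr$. Then $\bx$ lies in the open simplex $\{x_i>0,\ \mathbf c\cdot(\bx-\bX^*)=0\}$, and
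\begin{equation}\label{S}
\frac{dx_i}{d\tau}=x_i\Bigl[(\mathsf A\bx)_i\pm\frac hS-\varphi\Bigr],\qquad
\varphi:=\frac{d\ln S}{d\tau}=-\Bigl(\frac1S\Bigr)'=1+O(|\bx-\bX^*|)+O\Bigl(\frac hS\Bigr).
\end{equation}
The function $\mathcal E=\sum c_i\bigl(x_i-X_i^*-X_i^*\ln(x_i/X_i^*)\bigr)$ has compact sublevel sets in the simplex, and on each of them it is comparable to $|\bx-\bX^*|^2$. Since $\sum c_i(x_i-X_i^*)=0$, Lemma \ref{form} gives
\begin{equation}\label{ent}
\frac{d\mathcal E}{d\tau}=\mathcal Q(\bx-\bX^*)+O\Bigl(\frac hS\Bigr)\le-c\,|\bx-\bX^*|^2+C\,\frac hS .
\end{equation}

\begin{proof}[Proof of Theorem \ref{radial}]
The functions $r^{N-1}u'$ and $r^{N-1}v'$ are nondecreasing, so $u',v'>0$ near $R$. Since $\int^R X\,dr=\infty$, $S$ is unbounded and $\tau\to\infty$. Moreover $\int (h/S)\,d\tau=\int h\,dr<\infty$. By (\ref{ent}), $\mathcal E$ is bounded. Hence $d\mathcal E/d\tau\le-c\mathcal E+Ch/S$ and $\bx\to\bX^*$. By (\ref{S}) and Gronwall's lemma, $1/S$ has a limit at $R$, which must be $0$. Then $(1/S)'\to-1$. Thus $(R-r)\bX\to\bX^*$, and we conclude by (\ref{recover}).
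\end{proof}

\subsection{The profile of the boundary layer}

\begin{proposition}\label{profile}
Assume (\ref{H}). There exist $t_*\in(0,\infty]$, finite if and only if $m<1$, and a solution of
\[
U''=U^sV^\delta,\qquad V''=U^\mu V^m\qquad\text{on }(0,\infty)
\]
with the following properties.

(i) On $(0,t_*)$ we have $U>1$, $V>0$ and $U',V'<0$. As $t\to t_*$, $(U,U',V,V')\to(1,0,0,0)$ and $|V'|$ is comparable to $V^{(m+1)/2}$. For $t\ge t_*$, $(U,V)=(1,0)$.

(ii) For some $\beta_0\in(0,1)$, as $t\to0$,
\[
t^\gamma U=A+O(t^{\beta_0}),\qquad \frac{tU'}{U}=-\gamma+O(t^{\beta_0}),\qquad \frac{t^2U''}{U}=\gamma(\gamma+1)+O(t^{\beta_0}),
\]
and the same holds for $V$ with $B,\xi$ in place of $A,\gamma$.
\end{proposition}

\begin{proof}
We first take $V$ as the variable. For $\mathcal U\in C([0,v_1];[1,2])$ put
\[
p(v)=\Bigl(2\int_0^v\mathcal U^\mu w^m\,dw\Bigr)^{1/2},\qquad q(v)=\int_0^v\frac{\mathcal U^sw^\delta}{p}\,dw,\qquad \widetilde{\mathcal U}(v)=1+\int_0^v\frac qp\,dw .
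\]
As $P>0$, the integrals converge, and $p$, $q$, $\widetilde{\mathcal U}-1$ are comparable to $v^{(m+1)/2}$, $v^{(\delta+P)/2}$, $v^P$ respectively. Their logarithms are Lipschitz functions of $\mathcal U$ for the uniform norm. So $\mathcal U\mapsto\widetilde{\mathcal U}$ is a contraction when $v_1$ is small. With its fixed point, solve $V'=-p(V)$ and set $U=\mathcal U(V)$. Then $U'=-q(V)$, and $(U,V)$ is a solution with the behavior (i) at the right end of its interval.

Now continue it to the left and put $r=-t$. By convexity, $U$ and $V$ have positive derivatives in $r$, so (\ref{S}) and (\ref{ent}) hold with $h=0$. If $\tau$ were bounded on the maximal interval, then $S$, $1/S$, $r$, and therefore $U,V,U',V'$, would be bounded, which is impossible. Hence $\tau\to\infty$, and $\bx\to\bX^*$ exponentially in $\tau$. Then $S$ is comparable to $e^\tau$, so the interval is bounded on the left, and we translate its end to $t=0$. From (\ref{S}) we get $tS=1+O(t^{\beta_0})$ and $t\bX=\bX^*+O(t^{\beta_0})$ for some $\beta_0>0$. With (\ref{recover}) this gives (ii).
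\end{proof}

\section{Large solutions in a general domain}\label{gen}

Until Section \ref{nonex} we assume (\ref{H}). If $s,m<1$, then $D>0$ implies $\delta>1-m$ or $\mu>1-s$. Exchanging $u$ and $v$ if necessary, we may therefore suppose that
\begin{equation}\label{norm}
\delta>1-m,\qquad\text{and}\qquad m\ge1\ \text{ whenever }\max\{s,m\}\ge1 .
\end{equation}
By Proposition \ref{profile}(i), $V^\delta$ is then locally Lipschitz on $(0,\infty)$.

\subsection{Scheme of the proof}

If $(u,v)$ is a solution in $\Omega_\eps=\eps^{-1}\Omega$, then
\begin{equation}\label{scal}
x\mapsto\bigl(\eps^{-\gamma}u(x/\eps),\ \eps^{-\xi}v(x/\eps)\bigr)
\end{equation}
is a solution in $\Omega$. So we work in $\Omega_\eps$, whose boundary is almost flat for small $\eps$, and $d$ now denotes the distance to $\partial\Omega_\eps$. We look for a solution close to $(U(d),V(d))$. We use numbers
\[
L<L_1<L_2<L_3<t_*,
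\]
where $L$ is close to $t_*$ (large if $t_*=\infty$), and a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $(0,L_1]$ and to $0$ on $[L_2,\infty)$.

In the inner region $\{d>L\}$ the component $v$ is small and the coupling is weak. There we solve the nonlinear equations directly, so the possible free boundary of $v$ causes no trouble. In the collar $\{d\le L_2\}$ we use a right inverse of the linearized operator. The two pieces are glued by $\chi(d)$. The right inverse is built in a half-space from functions which also satisfy the linearized inner equations. For this reason the mismatch between the two pieces is of higher order, and Schauder's theorem removes it.\medskip

We denote by $C_0$ constants depending only on $N$ and the exponents. The number $L$ is fixed by Lemmas \ref{far}, \ref{crude} and \ref{lin} below, and the constants $C$ may depend on $L,L_i,\chi$ and $\Omega$. Points of the half-space are written $(t,y)$, with $t>0$ and $y\in\R^{N-1}$. We set
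\[
e(t)=U(t)-1-tU'(t),\qquad \Psi(t)=-tV'(t).
\]
By convexity both functions tend to $0$ as $t\to t_*$, and $e'=-tU''\le0$. Since $V^\delta\le U''$, for any $a>0$ we have
\begin{equation}\label{small}
\sup_{t\ge a}t|U'|\le e(a),\qquad \int_a^\infty tU''\,dt=e(a),\qquad \int_a^\infty(t-a)\,t\,|(V^\delta)'|\,dt\le2e(a).
\end{equation}
We recall that the maximum principle holds for bounded functions in a half-space. In particular, if $\phi$ is bounded and $|\Delta\phi|\le g(t)$ in $\{t>L\}$, then
\begin{equation}\label{mp}
|\phi|\le\sup_{t=L}|\phi|+\int_L^\infty(t-L)g(t)\,dt .
\end{equation}

\subsection{Steps of the proof}

\subsubsection{The linearized system in a half-space}

We introduce a forcing term $\bff=(f_1,f_2)$ in the system:
\begin{equation}\label{forced}
\Delta u=(1+f_1)u^sv^\delta,\qquad \Delta v=(1+f_2)u^\mu v^m .
\end{equation}
Writing $u=U(t)(1+z_1)$, $v=V(t)(1+z_2)$ and linearizing, we get
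\begin{equation}\label{L}
\Delta(Uz_1)=U''(sz_1+\delta z_2+f_1),\qquad \Delta(Vz_2)=V''(\mu z_1+mz_2+f_2).
\end{equation}
The functions $z_2,\bff$ are defined, and the second equation is required, only for $t<t_*$. The first equation is required across $t=t_*$, with right-hand side $0$ for $t\ge t_*$. We abbreviate (\ref{L}) as $\cL\bz=\bff$. Thus for $t<t_*$,
\[
(\cL\bz)_1=\frac{U}{U''}\Delta z_1+\frac{2U'}{U''}\partial_tz_1+(1-s)z_1-\delta z_2,
\]
and similarly for $(\cL\bz)_2$. Let $\cL^0$ be the dilation invariant operator obtained by replacing $(U,V)$ by $(At^{-\gamma},Bt^{-\xi})$. We say that $\bz$ is \emph{tame} if
\[
\|\bz\|_*:=\sup_{t\ge L}|z_1|+\sup_{L\le t<t_*}\frac{V|z_2|}{\Psi}<\infty .
\]
In that case $U''z_2$ is bounded near $t_*$, because $\delta U''\Psi/V=U^st\,|(V^\delta)'|$.

\begin{lemma}\label{far}
Let $L$ be close enough to $t_*$. For any bounded $\bff$ and any bounded continuous $\mathbf a$, there is a unique tame solution of $\cL\bz=\bff$ in $\{t>L\}$ with $\bz=\mathbf a$ on $\{t=L\}$. It satisfies $\|\bz\|_*\le C(\|\mathbf a\|_\infty+\|\bff\|_\infty)$.
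\end{lemma}

\begin{proof}
Let $\mathcal M=\Delta-mV''/V$. Differentiating the equation of $V$ gives $\mathcal MV'=\mu V''U'/U$. Hence, if $\mu e(L)\le1$,
\begin{equation}\label{Psi}
\mathcal M\Psi=-V''\bigl(2-\mu t|U'|/U\bigr)\le-V''\qquad\text{on }[L,t_*).
\end{equation}
Given a bounded function $\zeta$, solve $\mathcal M(Vz_2)=V''(\mu\zeta+f_2)$ with $z_2=a_2$ on $t=L$ and $V|z_2|\le C\Psi$. A solution exists because multiples of $\pm\Psi$ are barriers. It is unique by the maximum principle, since $\Psi\to0$ at $t_*$. Next let $z_1$ be the bounded solution of $\Delta(Uz_1)=U''(s\zeta+\delta z_2+f_1)$ with $z_1=a_1$ on $t=L$. It exists by (\ref{small}) and (\ref{mp}).

If $\mathbf a$ and $\bff$ vanish, we obtain $V|z_2|\le\mu\|\zeta\|_\infty\Psi$, and then $|z_1|\le C_0e(L)\|\zeta\|_\infty$. So the affine map $\zeta\mapsto z_1$ is a contraction when $e(L)$ is small.
\end{proof}

Near $t=0$ we regard the system as an ordinary differential equation in $t$. Let $E_K$ be the space of bounded functions on $\R^{N-1}$ whose Fourier transform is supported in $\{|\kappa|\le K\}$, with the uniform norm. By Bernstein's inequality, $\Delta_y$ is bounded on $E_K$ with norm at most $C_0K^2$. In the next lemma $E$ is any Banach space and $\Delta_y$ stands for any bounded operator on $E$.

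\begin{lemma}\label{ode}
After decreasing $\beta_0$, depending only on the exponents, the following holds. Let $0<a\le L_3$ and $a^2\|\Delta_y\|\le M$. Let $\bz:(0,a]\to E^2$ solve $\cL\bz=0$ or $\cL^0\bz=0$, and set $n(t)=\|\bz(t)\|+t\|\bz'(t)\|$. Then there is $\ell(\bz)\in E$ such that
\[
t\bz(t)=(\gamma,\xi)\,\ell(\bz)+O(t^{\beta_0})\quad\text{as }t\to0,\qquad \|\ell(\bz)\|\le C_M\,a\,n(a).
\]
If $\ell(\bz)=0$, then $n(t)\le C_M(t/a)^{\beta_0}n(a)$.
\end{lemma}

\begin{proof}
In the variable $\tau=\ln(a/t)$, the vector $\mathbf Z=(\bz,t\bz')$ solves $\dot{\mathbf Z}=(\mathsf M+\mathsf N(\tau))\mathbf Z$. Here $\mathsf M$ is a constant $4\times4$ matrix, and $\|\mathsf N(\tau)\|\le C_Me^{-\beta_0\tau}$ by Proposition \ref{profile}(ii). The eigenvalues of $\mathsf M$ are the roots of $p_1(\lambda)p_2(\lambda)=\delta\mu$, where
\[
p_1(\lambda)=\frac{(\gamma+\lambda)(\gamma+\lambda+1)}{\gamma(\gamma+1)}-s,\qquad p_2(\lambda)=\frac{(\xi+\lambda)(\xi+\lambda+1)}{\xi(\xi+1)}-m .
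\]
If $\operatorname{Re}\lambda\ge0$ and $\operatorname{Im}\lambda>0$, both factors have positive imaginary part, so their product is not positive. For real $\lambda\ge0$ both factors are increasing. Where both are negative, their product is at most $(s-1)(m-1)<\delta\mu$. Where both are positive, it has a positive derivative. Finally $p_1(1)=\delta\xi/\gamma$ and $p_2(1)=\mu\gamma/\xi$.

Hence $\lambda=1$ is a simple eigenvalue, corresponding to $\bz=(\gamma,\xi)/t$, and the other ones have negative real part. We take $\beta_0$ so small that these real parts are less than $-\beta_0$.

Let $\Pi$ be the spectral projection for $\lambda=1$. By Gronwall's lemma, $\|\mathbf Z\|\le C_Mn(a)e^\tau$. Thus $e^{-\tau}\Pi\mathbf Z$ has a limit $\mathbf Z_\infty$, which defines $\ell(\bz)$, and
\[
\mathbf Z(\tau)=e^\tau\mathbf Z_\infty-\int_\tau^\infty e^{\tau-\sigma}\,\Pi\mathsf N\mathbf Z\,d\sigma+e^{\tau\mathsf M}(I-\Pi)\mathbf Z(0)+\int_0^\tau e^{(\tau-\sigma)\mathsf M}(I-\Pi)\mathsf N\mathbf Z\,d\sigma .
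\]
If $\|\mathbf Z\|\le C_Mn(a)e^{\lambda\tau}$ with $0\le\lambda\le1$, this formula gives $\|\mathbf Z-e^\tau\mathbf Z_\infty\|\le C_Mn(a)e^{(\lambda-\beta_0)\tau}$. The case $\lambda=1$ proves the first assertion. If $\mathbf Z_\infty=0$, finitely many iterations prove the second one.
\end{proof}

The coefficient $\ell(\bz)$ represents a displacement of the blow-up surface. The \emph{key point} is that it can be prescribed.

\begin{lemma}\label{poisson}
Let $K>0$ and $g\in E_K$.

(i) There is a solution $H^0g$ of $\cL^0\bz=0$ in $\{t>0\}$, with values in $E_K^2$, such that $\ell(H^0g)=g$ and $|H^0g|+t|\partial_tH^0g|\le C\|g\|_\infty/t$. The constant $C$ does not depend on $K$.

(ii) There is a tame solution $H_Kg$ of $\cL\bz=0$ in $\{t>0\}$, with values in $E_K^2$, such that $\ell(H_Kg)=g$ and $\|H_Kg\|_*\le C_K\|g\|_\infty$.

Both depend linearly on $g$.
\end{lemma}

\begin{proof}
\textit{Monotone solutions at a fixed frequency.} For solutions of $\cL\bz=0$ of the form $(Uz_1,Vz_2)=(\phi(t),\psi(t))e^{i\kappa\cdot y}$, the system is
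\begin{equation}\label{mode}
\phi''=\Bigl(|\kappa|^2+s\frac{U''}{U}\Bigr)\phi+\delta\frac{U''}{V}\psi,\qquad
\psi''=\mu\frac{V''}{U}\phi+\Bigl(|\kappa|^2+m\frac{V''}{V}\Bigr)\psi .
\end{equation}
For decreasing $t$ it is cooperative in $(\phi,-\phi',\psi,-\psi')$. We follow the classical argument of \cite{HW}. Take $t_n\uparrow t_*$ and solve (\ref{mode}) to the left of $t_n$ with data $(\phi,\phi',\psi,\psi')=(0,0,0,-1)$. Extend by $0$ to the right, and normalize by $\phi(L)+\psi(L)=1$. On $[L,\infty)$ we have $0\le\phi\le1$, and $0\le\psi\le\Psi/\Psi(L)$ by (\ref{Psi}), since $\mathcal M\psi\ge0$. A subsequence converges to a nontrivial tame solution with $\phi,\psi$ nonnegative and nonincreasing.

For $t<L$ the four quantities $\phi,-\phi',\psi,-\psi'$ are then positive. Since $(-U',-V')$ solves (\ref{mode}) with $\kappa=0$, cooperativity gives $\phi\ge-cU'$ on $(0,L/2]$ for some $c>0$. Therefore
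\begin{equation}\label{nonzero}
\text{for every }\kappa\text{ there is a tame solution of frequency }\kappa\text{ with }\ell\neq0 .
\end{equation}

\textit{Proof of (i).} The same construction applies to $\cL^0$, with $|\kappa|=1$ and $t_n\to\infty$. It gives a solution $\mathbf h(t)e^{i\kappa\cdot y}$, which we normalize by $\ell(\mathbf h)=1$. The corresponding $\phi,\psi$ are bounded for $t\ge1$ and satisfy $\phi''\ge\phi\ge0$, $\psi''\ge\psi\ge0$. So they decay exponentially, and by the equations so do all their derivatives.

Let $\sigma(t)=t\mathbf h(t)$ and $\sigma(0)=(\gamma,\xi)$. Using Lemma \ref{ode} and the differential system near $t=0$, we find
\[
\bigl|(t\partial_t)^j\bigl(\sigma(t)-\sigma(0)e^{-t^2}\bigr)\bigr|\le C_j\min\{t^{\beta_0},t^{-1}\}\qquad\text{for all }j\ge0 .
\]
By a dyadic decomposition in $\kappa$, the functions $\sigma(|\kappa|)$ and $|\kappa|\sigma'(|\kappa|)$ are Fourier transforms of integrable functions. As $\cL^0$ is dilation invariant, $H^0g=t^{-1}\sigma(t|D_y|)g$ has the required properties.\medskip

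\textit{Proof of (ii).} Let $\bz[\mathbf a]$ be given by Lemma \ref{far} with $\bff=0$. By uniqueness and local elliptic estimates, the map $\mathbf a\mapsto\bz[\mathbf a]$ commutes with translations and is continuous for bounded, locally uniform convergence. By the Riesz theorem, $\bz[\mathbf a](t,\cdot)$ and $\partial_t\bz[\mathbf a](t,\cdot)$ are convolutions of $\mathbf a$ with matrices of finite measures, for $L<t<t_*$.

For $\mathbf a\in E_{K+1}^2$ we continue $\bz[\mathbf a]$ from $t=L_1$ down to $t=0$ by the differential equation in $E_{K+1}^2$. On $E_{K+1}$ the operator $\Delta_y$ is the convolution with a Schwartz function. Applying Lemma \ref{ode} to this convolution operator on the space of finite measures, we see that
\[
\ell(\bz[\mathbf a])=k_1*a_1+k_2*a_2
\]
for some finite measures $k_1,k_2$. By (\ref{nonzero}), $|\hat k_1|^2+|\hat k_2|^2>0$ on $\{|\kappa|\le K+1\}$.

Wiener's lemma (see \cite{Ru}) states that if the Fourier transform of a finite measure has no zero on a compact set, then its reciprocal agrees there with the Fourier transform of an integrable function. Hence there are $\nu_1,\nu_2\in L^1$, which we may take real, with $\hat k_1\hat\nu_1+\hat k_2\hat\nu_2=1$ on $\{|\kappa|\le K+1\}$. We set $H_Kg=\bz[(\nu_1*g,\nu_2*g)]$.
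\end{proof}

Fix $\beta\in(0,\beta_0)$ and let $\|\bff\|_\beta=\sup|\bff|/\min\{t,1\}^\beta$.

\begin{proposition}\label{right}
There is a linear map $\mathsf R$ which assigns to each $\bff$ with $\|\bff\|_\beta<\infty$ a tame solution of $\cL\bz=\bff$ in $\{t>0\}$, with
\[
\|\mathsf R\bff\|_*+\sup_{t\le L_3}t^{-\beta}|\mathsf R\bff|\le C\|\bff\|_\beta .
\]
\end{proposition}

\begin{proof}
By a Neumann series it suffices to find a linear map $\mathsf R_0$ with this bound and with $\|\bff-\cL\mathsf R_0\bff\|_\beta\le\frac12\|\bff\|_\beta$. Let $\|\bff\|_\beta=1$. We subtract from $\bff$ the images under $\cL$ of four functions, and $\mathsf R_0\bff$ will be their sum.\medskip

\noindent(i) \textit{Reduction to a strip.} Let $\bz$ be given by Lemma \ref{far} with $\mathbf a=0$. The remainder $\bff^1=\bff-\cL((1-\chi)\bz)$ vanishes for $t>L_2$, and $\|\bff^1\|_\beta\le C$.\medskip

\noindent(ii) \textit{Regularization.} Solve in the half-space
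\[
t^2\Delta\zeta_1-\zeta_1=\frac{t^2U''}{U}f^1_1,\qquad t^2\Delta\zeta_2-\zeta_2=\frac{t^2V''}{V}f^1_2,
\]
using multiples of $\pm t^\beta$ as barriers. Let $\chi_3(t)$ be a cut-off function equal to $1$ for $t\le L_2$ and to $0$ for $t\ge L_3$. The remainder $\bg=\bff^1-\cL(\chi_3\zeta)$ vanishes for $t\ge L_3$. It is a combination of $\zeta$ and $t\partial_t\zeta$ with bounded smooth coefficients depending only on $t$. By interior $C^{1,1/2}$ estimates,
\begin{equation}\label{hold}
|\bg|\le Ct^\beta,\qquad |\bg(t,y)-\bg(t,y')|\le Ct^\beta\bigl(|y-y'|/t\bigr)^{1/2}.
\end{equation}

\noindent(iii) \textit{Small values of $t$.} Let $\rho$ be a real Schwartz function on $\R^{N-1}$ with integral $1$ and with $\hat\rho$ supported in the unit ball, and let $\rho_\lambda=\lambda^{N-1}\rho(\lambda\,\cdot)$. For $j\ge0$ put $a_j=2^{-j}L_3$ and
\[
\bg_j(t,\cdot)=\mathbf 1_{(a_{j+1},a_j]}(t)\ \rho_{K/a_j}*\bg(t,\cdot).
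\]
By (\ref{hold}) we can fix $K$ such that $\|\bg-\sum_j\bg_j\|_\beta\le1/6$.

Let $\tilde\bz_j$ solve $\cL^0\tilde\bz_j=\bg_j$ as a differential equation in $E_{K/a_j}^2$, with $\tilde\bz_j=0$ for $t\ge a_j$. By scaling, $|\tilde\bz_j|+t|\partial_t\tilde\bz_j|\le C_Ka_j^\beta$ for $t\ge a_{j+1}$. For $t\le a_{j+1}$ the equation is homogeneous, and Lemma \ref{ode} gives $\|\ell(\tilde\bz_j)\|_\infty\le C_Ka_j^{1+\beta}$. Set $\bz_j=\tilde\bz_j-H^0\ell(\tilde\bz_j)$. Then $\cL^0\bz_j=\bg_j$ and $\ell(\bz_j)=0$. Lemmas \ref{ode} and \ref{poisson}(i) yield
\[
|\bz_j|+t|\partial_t\bz_j|\le C_K\,a_j^\beta\min\bigl\{(t/a_j)^{\beta_0},\ a_j/t\bigr\}.
\]
Since $\beta<\beta_0$, the sum $\bz^0=\sum_j\bz_j$ satisfies $|\bz^0|+t|\partial_t\bz^0|\le C_Kt^\beta$ and $\cL^0\bz^0=\sum_j\bg_j$. The equation also gives $t^2|\Delta\bz^0|\le C_Kt^\beta$. Thus $|(\cL-\cL^0)\bz^0|\le C_Kt^{\beta+\beta_0}$ for $t\le L$.

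Let $\chi_1(t)$ be a cut-off function equal to $1$ for $t\le t_1$ and to $0$ for $t\ge2t_1$. We fix $t_1$ so small that $\|\chi_1(\cL-\cL^0)\bz^0\|_\beta\le1/6$. Up to an error of norm at most $1/3$, the remainder $\bg-\cL(\chi_1\bz^0)$ equals
\[
\bg'=(1-\chi_1)\bg-[\cL,\chi_1]\bz^0 .
\]

\noindent(iv) \textit{The remaining values of $t$.} The function $\bg'$ is supported in $t_1\le t\le L_3$ and is bounded in $C^{0,1/2}$. Fix $K'$ such that $\|\bg'-\rho_{K'}*\bg'\|_\beta\le1/6$. Solve $\cL\tilde\bz=\rho_{K'}*\bg'$ in $E_{K'}^2$, with $\tilde\bz=0$ for $t\ge L_3$. By Lemmas \ref{poisson}(ii) and \ref{ode}, $\tilde\bz-H_{K'}\ell(\tilde\bz)$ is a tame solution of the same equation, and it is $O(t^{\beta_0})$ as $t\to0$. This is the fourth function. The numbers $K,t_1,K'$ do not depend on $\bff$, so $\mathsf R_0$ is linear and bounded.
\end{proof}

\subsubsection{The nonlinear system in the inner region}

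Let $\mathcal O_\eps=\{x\in\Omega_\eps:d(x)>L\}$. We recall that $d$ is of class $C^{2,\alpha}$, with $|\nabla^2d|\le C\eps$, in a region $\{d\le c/\eps\}$.

\begin{lemma}\label{crude}
There is a function $\vartheta(L)$, tending to $0$ as $L\to t_*$, such that the following holds for $L$ close to $t_*$ and $\eps$ small enough depending on $L$. Let $\tilde u,\bff$ be continuous on $\overline{\mathcal O}_\eps$, with $1/2\le\tilde u\le2$ and $|\bff|\le1/2$. Then the problem
\begin{equation}\label{inner}
\Delta v=(1+f_2)\tilde u^\mu v^m,\quad v\ge0,\qquad \Delta u=(1+f_1)\tilde u^sv^\delta\qquad\text{in }\mathcal O_\eps,
\end{equation}
with $C^{2,\alpha}$ boundary values satisfying $|u-1|\le2e(L)$ and $0<v\le2V(L)$, has a unique solution. It belongs to $W^{2,p}(\mathcal O_\eps)$ for all $p<\infty$, and
\begin{equation}\label{box}
|u-1|\le\vartheta(L)\le\tfrac12,\qquad 0\le v\le2V(L)\le1 .
\end{equation}
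\end{lemma}

\begin{proof}
The equation for $v$ is monotone and is solved by minimizing a convex functional; for $m=0$ it is an obstacle problem. Its solution is unique, subharmonic, and has a bounded Laplacian. The equation for $u$ is then linear.

Since $P>0$, we can choose $k\ge m$ with $1<k<1+\delta$. As $v\le1$, we have $\Delta v\ge2^{-\mu-1}v^k$, and the Keller--Osserman estimate gives $v\le C_0(d-L)^{-2/(k-1)}$. With $\lambda=V(L)^{-(k-1)/2}$ and $b=2\delta/(k-1)-2>0$, we deduce
\[
0\le\Delta u\le C_0(d-L+\lambda)^{-2-b}.
\]
Let $\zeta$ be a cut-off function equal to $1$ near $0$, with small support depending on $\Omega$ and $b$. Set
\[
\Gamma=\zeta(\eps d)(d-L+\lambda)^{-b}+C\eps^{2+b}|x|^2 .
\]
For small $\eps$ we have $(d-L+\lambda)|\Delta d|\le b$ on the support of $\zeta(\eps d)$. Where $\zeta(\eps d)\neq1$, both $(d-L+\lambda)^{-2-b}$ and the Laplacian of the first term are $O(\eps^{2+b})$. Hence $\Delta\Gamma\ge b(d-L+\lambda)^{-2-b}$ for a suitable $C$, and $0\le\Gamma\le2\lambda^{-b}$ for small $\eps$. The maximum principle gives (\ref{box}) with $\vartheta(L)=2e(L)+C_0\lambda^{-b}$.
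\end{proof}

Next we show that, in a half-space, the tame solutions describe the inner region to first order.

\begin{lemma}\label{lin}
Let $L$ be close enough to $t_*$. Let $(u_n,v_n)$ solve (\ref{forced}) in $\{t>L\}$ with forcing $\bff_n$, be continuous up to $t=L$, and satisfy (\ref{box}). Let $\eta_n\downarrow0$ and $\bz_n=\eta_n^{-1}(u_n/U-1,\,v_n/V-1)$. Assume that $\bff_n/\eta_n$ and $\bz_n|_{t=L}$ are uniformly bounded and converge locally uniformly to $\bff$ and $\mathbf a$. Then $\bz_n$ converges in $C^{1,\alpha}_{loc}(\{L<t<t_*\})$ to the solution given by Lemma \ref{far}.
\end{lemma}

\begin{proof}
We drop the index $n$. Put $\Theta=\sup|u-U|\le\vartheta(L)+e(L)$ and $\theta=C_0\Theta+C\eta$, with large constants. If $L$ is close to $t_*$ and $n$ is large, then $\theta\le1/2$, and $e_1:=e((1-\theta)L)$ is as small as we wish.

The functions $v_\pm(t)=V((1\pm\theta)t)$ satisfy $v_\pm''=(1\pm\theta)^2U((1\pm\theta)t)^\mu v_\pm^m$. By (\ref{small}), $|U((1\pm\theta)t)-U(t)|\le2\theta e_1$ for $t\ge L$. So the choice of $\theta$ ensures that
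\[
(1-\theta)^2U((1-\theta)t)^\mu\le(1+f_2)u^\mu\le(1+\theta)^2U((1+\theta)t)^\mu ,
\]
and also that $v_+\le v\le v_-$ on $t=L$. The positive parts of $v-v_-$ and $v_+-v$ are then bounded, subharmonic and zero on the boundary. Hence
\begin{equation}\label{trap}
V((1+\theta)t)\le v\le V((1-\theta)t)\qquad\text{for }t\ge L .
\end{equation}
It follows that $|\Delta(u-U)|\le C_0(\Theta+C\eta)V^\delta+C_0(v_-^\delta-v_+^\delta)$. By (\ref{small}),
\[
\int_L^\infty(t-L)(v_-^\delta-v_+^\delta)\,dt=\int_{1-\theta}^{1+\theta}\lambda^{-3}\int_{\lambda L}^\infty(t-\lambda L)\,t\,|(V^\delta)'|\,dt\,d\lambda\le32\,\theta e_1 .
\]
Now (\ref{mp}) gives $\Theta\le C\eta+C_0e_1\Theta$. Therefore $\Theta\le C\eta$ and $\theta\le C\eta$.

By (\ref{trap}) and the Lipschitz continuity of $V^\delta$, the quotients $(v-V)/\eta$ and $(v^\delta-V^\delta)/\eta$ are locally bounded in $\{t\ge L\}$. They vanish for large $n$ at any point with $t>t_*$. So $(u-U)/\eta$ has a locally bounded Laplacian in $\{t\ge L\}$, and so has $(v-V)/\eta$ in $\{L\le t<t_*\}$. By elliptic estimates, a subsequence of $\bz_n$ converges to a solution of (\ref{L}) with boundary values $\mathbf a$. The limit satisfies $|z_1|\le C$, and $V|z_2|\le C\Psi$ by (\ref{trap}). It is thus tame, and we conclude by uniqueness.
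\end{proof}

From now on $L$, the $L_i$ and $\chi$ are fixed.

\subsubsection{The gluing}

Let $\mathcal C_\eps=\{x\in\Omega_\eps:d\le L_2\}$ and $\mathcal T_\eps=\{x\in\Omega_\eps:L_1\le d\le L_2\}$. On $\mathcal C_\eps$ we use the norms
\[
\|\bff\|_{j,\alpha}=\sup_{x\in\mathcal C_\eps}d(x)^{-\beta}\,\bigl\|\bff(x+d(x)\,\cdot\,)\bigr\|_{C^{j,\alpha}},
\]
where the H\"older norm is taken on the part of $B(0,1/2)$ where the function is defined. Let $\mathcal X$ be the space defined by $\|\cdot\|_{2,\alpha}$. Let $\mathcal Y$ be the space of the $\bff$ with $\|\bff\|_{0,\alpha}<\infty$ which vanish on $d=L_2$; we extend them by $0$ for $d>L_2$. Finally let $\mathcal W=C^{1,\alpha}(\mathcal T_\eps)^2$, normed by the supremum of the $C^{1,\alpha}$ norms on unit balls. We denote by $\cL_\eps$ the operator defined by (\ref{L}) in $\mathcal C_\eps$, with $U,V,U'',V''$ evaluated at $d$.\medskip

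We transplant $\mathsf R$ to the collar. Let $T\ge4(1+L_3)$, and let $\{x_i\}$ be a maximal $T$-separated subset of $\partial\Omega_\eps$. Choose smooth functions $\omega_i$, supported in $B(x_i,2T)$, with $\sum\omega_i=1$ on $\mathcal C_\eps$. Choose also $\tilde\omega_i$, supported in $B(x_i,4T)$ and equal to $1$ on $B(x_i,3T)$. We may assume that their derivatives of order $j\le3$ are $O(T^{-j})$. The overlap of the supports is bounded in terms of $N$.

In $B(x_i,10T)$ we use the coordinates $(t,y)$, where $t=d$ and $y$ is the orthogonal projection on the tangent plane at $x_i$. For fixed $T$, these charts are $o(1)$-close to isometries in $C^{2,\alpha}$ as $\eps\to0$, uniformly in $i$. Define
\[
\mathcal R\bff=\sum_i\tilde\omega_i\,\mathsf R(\omega_i\bff),
\]
each term being computed in its own chart. By Proposition \ref{right} and Schauder's interior estimates, for $\eps\le\eps_0(T)$,
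\begin{equation}\label{Reps}
\|\mathcal R\bff\|_{2,\alpha}\le C\|\bff\|_{0,\alpha},\qquad \|\cL_\eps\mathcal R\bff-\bff\|_{0,\alpha}\le\frac CT\,\|\bff\|_{0,\alpha},
\end{equation}
with $C$ independent of $T$ and $\eps$. Indeed $\sum\tilde\omega_i\omega_i=1$, the commutators $[\cL_\eps,\tilde\omega_i]$ have norm $O(1/T)$, and $\cL_\eps-\cL$ has norm $o(1)$ in each chart.\medskip

For small $\bff\in\mathcal Y$ and $\bw\in\mathcal W$, let $\bz=\mathcal R\bff$, write $\chi=\chi(d)$, and set
\begin{equation}\label{ansatz}
(u^c,v^c)=\bigl(U(d)(1+z_1),\,V(d)(1+z_2)\bigr),\qquad (u,v)=(u^c,v^c)+(1-\chi)\bw\qquad\text{in }\mathcal C_\eps .
\end{equation}
We define $\Phi=(\Phi_1,\Phi_2)$ by
\[
\Phi_1(\bff,\bw)=\frac{\chi\Delta u^c+(1-\chi)(1+f_1)(u^c+w_1)^s(v^c+w_2)^\delta-2\nabla\chi\cdot\nabla w_1-w_1\Delta\chi}{u^sv^\delta}-1
\]
and by the corresponding formula for the second equation. Its meaning is the following:
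\begin{equation}\label{meaning}
\text{if }(u^c,v^c)+\bw\text{ solves (\ref{forced}) in }\mathcal T_\eps\text{ and }\Phi(\bff,\bw)=0,\text{ then }(u,v)\text{ solves (\ref{sys}) in }\mathcal C_\eps .
\end{equation}

\begin{lemma}\label{collar}
There are $T_0,\eta_0,C>0$ with the following property. Let $T\ge T_0$, $\eta\le\eta_0$ and $\eps\le\min\{\eta,\eps_0(T)\}$. Then there is a continuous map $\bw\mapsto\bff(\bw)\in\mathcal Y$, defined for $\|\bw\|_{\mathcal W}\le\eta$, such that $\Phi(\bff(\bw),\bw)=0$ and $\|\bff(\bw)\|_{0,\alpha}\le C\eta$.
\end{lemma}

\begin{proof}
Where $\chi=1$ we have
\[
\Phi_1=\Bigl(1+\frac{U'\Delta d}{U''}+\frac{\Delta(Uz_1)}{U''}\Bigr)(1+z_1)^{-s}(1+z_2)^{-\delta}-1,
\]
and $U'\Delta d/U''=O(\eps d)$. On $\mathcal T_\eps$, the functions $U(d)$ and $V(d)$ lie between positive constants. On $d=L_2$ we have $\Phi=\bff=0$. So, by (\ref{Reps}), $\Phi$ maps a ball of fixed radius in $\mathcal Y\times\mathcal W$ into $\mathcal Y$, with first and second derivatives bounded independently of $T$ and $\eps$. Moreover $\Phi(0,0)=O(\eps)$, and
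\[
D_{\bff}\Phi(0,0)=\chi\,\cL_\eps\mathcal R+(1-\chi)I+O(\eps)=I+O(1/T+\eps).
\]
Hence $\bff\mapsto\bff-\Phi(\bff,\bw)$ is a contraction of a ball of radius $C\eta$.
\end{proof}

\begin{lemma}\label{mismatch}
One can fix $T\ge T_0$ and an arbitrarily small $\eta>0$ such that the following holds for all small $\eps$. Let $\|\bw\|_{\mathcal W}\le\eta$ and $\bff=\bff(\bw)$. Let $(u^i,v^i)$ solve (\ref{forced}) in $\mathcal O_\eps$, satisfy (\ref{box}), and be equal to $(u^c,v^c)$ on $\partial\mathcal O_\eps$. Then
\[
\|(u^i-u^c,\ v^i-v^c)\|_{\mathcal W}<\eta .
\]
\end{lemma}

\begin{proof}
We show that $T=n$, $\eta=1/n$ is suitable for all large $n$. Otherwise, for infinitely many $n$, the conclusion fails along a sequence $\eps\to0$. Choose a unit ball on which the norm of the difference is at least $\eta/2$, and take coordinates centered at a nearest point of $\partial\Omega_\eps$, with the inner normal as $t$-axis.\medskip

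\noindent(i) \textit{The limit $\eps\to0$.} For fixed $n$, the domain tends to the half-space and the charts tend to isometries preserving $t$. We extract a subsequence along which the cut-off functions, $\bff$, the functions $\mathsf R(\omega_j\bff)$ and $(u^i,v^i)$ converge locally. By (\ref{box}) and elliptic estimates, the convergence of $(u^i,v^i)$ and $(u^c,v^c)$ holds in $C^{1,\alpha}$ on the ball.

The limit $(u_n,v_n)$ of $(u^i,v^i)$ satisfies (\ref{box}) and solves (\ref{forced}) in $\{t>L\}$, with the limit $\bff_n$ of $\bff$ as forcing. (For $m=0$ we use that $\Delta v_n=0$ almost everywhere on $\{v_n=0\}$.) The limit of $\mathcal R\bff$ is $\bz^c_n=\sum_j\tilde\omega_{j,n}\bz_{j,n}$. Here each $\bz_{j,n}$ is a tame solution of $\cL\bz=\omega_{j,n}\bff_n$, of size $O(1/n)$ in the norm of Proposition \ref{right}. The difference
\begin{equation}\label{diff}
n\,(u_n/U-1,\ v_n/V-1)-n\,\bz_n^c
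\end{equation}
vanishes on $t=L$. Its $C^{1,\alpha}$ norm on a fixed compact subset of $\{L<t<L_3\}$ is bounded below, independently of $n$.\medskip

\noindent(ii) \textit{The limit $n\to\infty$.} Only a bounded number of indices $j$ matter in $B(0,n)$. Along a subsequence, $\omega_{j,n}$ and $\tilde\omega_{j,n}$ converge locally to \emph{constants} $c_j$ and $\tilde c_j$, with $\sum\tilde c_jc_j=1$. Also $n\bff_n$ converges locally uniformly to some $\bff_\infty$, and $n\bz_{j,n}$ converges to a tame solution of $\cL\bz=c_j\bff_\infty$. Thus $n\bz_n^c$ converges in $C^{1,\alpha}_{loc}$ to a tame solution of $\cL\bz=\bff_\infty$.

By Lemma \ref{lin}, the first term of (\ref{diff}) converges to the tame solution with the same forcing and the same values on $t=L$. By Lemma \ref{far} the two limits coincide, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) \textit{The fixed point.} Fix $T$ and a small $\eta$ as in Lemma \ref{mismatch}, and let $\eps$ be small. Consider the closed convex set
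\[
\mathcal K=\{\bw\in\mathcal W:\|\bw\|_{\mathcal W}\le\eta\}\times\{\tilde u\in C(\overline{\mathcal O}_\eps):1/2\le\tilde u\le2\}.
\]
For $(\bw,\tilde u)\in\mathcal K$ take $\bff=\bff(\bw)$, and define $(u^c,v^c)$ by (\ref{ansatz}). Let $(u^i,v^i)$ be the solution of (\ref{inner}) equal to $(u^c,v^c)$ on $\partial\mathcal O_\eps$. Lemma \ref{crude} applies because $\eta$ is small. Put $\bw'=(u^i-u^c,v^i-v^c)$ on $\mathcal T_\eps$, and
\[
\mathcal F(\bw,\tilde u)=\Bigl(\frac{\eta\,\bw'}{\max\{\eta,\|\bw'\|_{\mathcal W}\}},\ u^i\Bigr)\in\mathcal K .
\]
The pairs $(u^i,v^i)$ are bounded in every $W^{2,p}(\mathcal O_\eps)$, and the pairs $(u^c,v^c)$ are bounded in $C^{2,\alpha}(\mathcal T_\eps)$. So $\mathcal F(\mathcal K)$ is relatively compact, and $\mathcal F$ is continuous by the uniqueness in Lemma \ref{crude}. By Schauder's theorem $\mathcal F$ has a fixed point.

At this point $\tilde u=u^i$, so $(u^i,v^i)$ solves (\ref{forced}). Lemma \ref{mismatch} gives $\|\bw'\|_{\mathcal W}<\eta$, hence $\bw=\bw'$. The pair
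\[
(u,v)=\chi\,(u^c,v^c)+(1-\chi)(u^i,v^i)
\]
solves (\ref{sys}) in $\mathcal C_\eps$ by (\ref{meaning}), and in $\{d\ge L_2\}$ because $\bff=0$ there.\medskip

\noindent(ii) \textit{Properties of the solution.} Since $\mathcal R\bff\in\mathcal X$, Proposition \ref{profile}(ii) gives (\ref{exp}), and this expansion is preserved by (\ref{scal}). We have $u\ge1/2$ in $\Omega_\eps$. So the first component of the rescaled solution is at least $\eps^{-\gamma}/2$, and letting $\eps\to0$ we obtain the required sequence.

If $m\ge1$, then $v>0$ by the strong maximum principle. If $m<1$, we have $\Delta v\ge2^{-\mu}v^m$ and $v\le1$ in $\{d>L_2\}$. Comparing $v$ with the supersolution $c|x-x_0|^{2/(1-m)}$ in a ball of radius $C_0$, we find that $v(x_0)=0$ whenever $d(x_0)>L_2+C_0$. In view of (\ref{norm}), the proof is complete.
\end{proof}

Corollary \ref{ham} is the case $s=m=0$, where $\delta\ge\mu$ and $\delta\mu>1$ imply (\ref{norm}).

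\subsection{Necessity of the conditions}\label{nonex}

We return to $\Omega$, and $d$ is again the distance to $\partial\Omega$. The following result is obtained by iterating scalar estimates, a method used in \cite{GR} for $D<0$.

\begin{proposition}\label{no}
If $PQ<0$, problem (\ref{sys})--(\ref{large}) has no solution.
\end{proposition}

\begin{proof}
We may assume that $\mu<s-1$ and $\delta>m-1$. Choose $k\ge m$ with $1<k<1+\delta$. Suppose that a solution exists. Near $\partial\Omega$ we have $u,v\ge1$, hence $\Delta v\le u^\mu v^k$. We claim that, near $\partial\Omega$, for $b\ge0$ and $0\le a\le2/(s-1)$,
\begin{align}
v\ge cd^{-b}&\quad\Longrightarrow\quad u\le Cd^{-(2-\delta b)/(s-1)},\label{up}\\
u\le Cd^{-a}&\quad\Longrightarrow\quad v\ge cd^{-(2-\mu a)/(k-1)}.\label{low}
\end{align}
The first implication is the Keller--Osserman estimate in $B(x,d(x)/2)$.

For the second one, note that $\mu a<2$. Put $b=(2-\mu a)/(k-1)$ and $\theta=\min\{1/2,\,2-\mu a\}$. For $\tau>0$ let $g=\tau+d^\theta$ and $w=cg^{-b/\theta}$. In a collar $\{d<d_0\}$ independent of $\tau$ we have $-\Delta g\ge\theta d^{\theta-2}/4$. Using $d\le g^{1/\theta}$, we get
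\[
\Delta w\ge\frac{cb}{4}\,g^{-b/\theta-1}d^{\theta-2}\ge\frac b4\,c^{1-k}d^{-\mu a}w^k .
\]
For small $c$, independent of $\tau$, the bounded function $w$ satisfies $\Delta w\ge u^\mu w^k$ in the collar and $w\le v$ on $d=d_0$. Hence $w\le v$, and (\ref{low}) follows as $\tau\to0$.

By (\ref{up}) with $b=0$, we have $u\le Cd^{-a}$ with $a=2/(s-1)$. Applying (\ref{low}) and then (\ref{up}), we can replace $a$ by
\[
a'=\frac{\mu a}{s-1}-\Bigl(\frac{\delta}{k-1}-1\Bigr)\frac{2-\mu a}{s-1}\le a-c_0,
\]
where $c_0>0$ does not depend on $a\in[0,2/(s-1)]$. After finitely many steps $u$ is bounded, which contradicts (\ref{large}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
If $PQ<0$, Proposition \ref{no} applies. If $P,Q<0$, then $s,m>1$ and $D<0$, and a positive solution exists by \cite{GR}. If $P,Q>0$ and $\max\{s,m\}\ge1$, then $D>0$, and Theorem \ref{main} applies.
\end{proof}

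\end{document}
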